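\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{On the layers and the strength\\ of tight Euclidean designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{{\cal X}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\A}{{\cal A}}
\newcommand{\e}{{\bf e}}
\newcommand{\x}{{\bf x}}

\begin{document}

\maketitle

\begin{abstract}
A Euclidean $t$-design on $p$ concentric spheres in $\R^n$ is tight if its size meets the Fisher-type bound of Delsarte and Seidel. Bajnok (2006) found tight designs in the plane for all $t$ and all $p\leq\frac{t+5}{4}$. We study how far this theorem extends, both in $p$ and in $n$.

In Part I we determine the largest possible $p$ in the plane for every $t$: it is $\frac{(t+2)(t+4)}{8}$ for even $t$ and $\lfloor\frac{(t+3)^2}{16}\rfloor$ for odd $t$. Not all smaller values occur. There is no tight design with $\frac{t+5}{4}<p\leq\frac{3t+1}{8}$, and both ends of this gap are exact when $t\equiv5 \pmod 8$. The proofs rest on a description of planar tight designs by unitary weighted Hankel matrices.

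In Part II we show that the plane is the only space $\R^n$, $n\geq2$, with tight designs of unbounded strength. If $n\geq3$ and $t\geq10$, then a tight design on any number of spheres requires $n\geq e^2-2$ for $t=2e$ and $n\geq e^2-1$ for $t=2e+1$. These bounds are attained for $t=10$ and $t=11$.
\end{abstract}

\section{Introduction}

Euclidean designs, due to Neumaier and Seidel \cite{NS}, extend the spherical designs of Delsarte, Goethals, and Seidel \cite{DGS} to weighted sets on several concentric spheres. This paper concerns those of minimum size. We begin with the definitions and with what is known.

Let $n\geq2$ and $t\geq1$. Let $\X$ be a finite subset of $\R^n\setminus\{{\bf 0}\}$, and let $w$ be a positive function on $\X$. The non-empty intersections of $\X$ with the spheres centered at the origin are its \emph{layers}; their number will be denoted by $p$.

\begin{defin}[Neumaier--Seidel, \cite{NS}]
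The pair $(\X,w)$ is a \textup{\textbf{Euclidean $t$-design}} if, for each polynomial $f$ of degree at most $t$, the sum $\sum_{\x\in\X}w(\x)f(\x)$ is unchanged when every $f(\x)$ is replaced by the mean of $f$ over the sphere of radius $\|\x\|$ about the origin.
\end{defin}

By \cite{NS}, an equivalent condition is that
\begin{equation}\label{NS}
\sum_{\x\in\X}w(\x)\|\x\|^{2a}Y(\x)=0\qquad(Y\in\mathrm{Harm}_\ell,\ \ell\geq1,\ a\geq0,\ 2a+\ell\leq t),
\end{equation}
where $\mathrm{Harm}_\ell$ is the space of homogeneous harmonic polynomials of degree $\ell$ on $\R^n$. As in \cite{Baj}, designs of odd strength $t$ are always assumed to be \emph{antipodal}: $\X=-\X$ and $w(-\x)=w(\x)$.

Put $e=\lfloor t/2\rfloor$ and
\begin{equation}\label{index}
\A=\{a\in\mathbb{Z} \mid 0\leq a\leq e,\ e-a<2p,\mbox{ and $e-a$ is even if $t$ is odd}\}.
\end{equation}

\begin{thm}[Delsarte--Seidel, \cite{DS}]
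A Euclidean $t$-design on $p$ layers in $\R^n$ has at least $N(n,p,t)$ points, where $N(n,p,t)$ is $\sum_{a\in\A}\binom{n+a-1}{a}$ for even $t$, and twice this sum for odd $t$.
\end{thm}

A design with exactly $N(n,p,t)$ points is called \textbf{tight}. Our starting point is the following result.

\begin{thm}[Bajnok, \cite{Baj}]\label{Baj}
For every $t$ and every $p\leq\frac{t+5}{4}$, a suitably weighted union of $p$ concentric regular $(t+3-2p)$-gons is a tight Euclidean $t$-design in $\R^2$.
\end{thm}

Related cubature formulae had been studied by Verlinden and Cools \cite{VC} and by Xu \cite{Xu98}. Bannai, Bannai, Hirao, and Sawa \cite{BBHS} proved that Bajnok's designs are the only planar tight designs with $p\leq\lfloor t/4\rfloor+1$. Beyond the range of Theorem \ref{Baj}, we know of earlier examples only for $t\leq5$. Bannai, Bannai, and Suprijanto \cite[Corollary 3.9]{BBS} obtained planar tight designs with
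\begin{equation}\label{small}
(t,p)=(2,2),\ (2,3),\ (3,2),\ (4,3),\ (4,4),\ (5,3),\ (5,4)
\end{equation}
from the implicit function theorem; see also \cite{Ban} for $t=5$. That method needs at least as many unknowns as equations. For large $t$, however, (\ref{NS}) consists of about $t^2/2$ equations in at most about $3t^2/8$ unknowns.

In Part I we find the largest number of layers for every $t$. Set
$$p_{\max}(t)=\begin{cases}(t+2)(t+4)/8&\mbox{if $t$ is even,}\\ \lfloor (t+3)^2/16\rfloor&\mbox{if $t$ is odd.}\end{cases}$$
This is the number of points (for even $t$) or of antipodal pairs (for odd $t$) in a planar tight design with $p\geq\lfloor t/4\rfloor+1$. Hence no planar tight design has more than $p_{\max}(t)$ layers.

\begin{thm}\label{max}
For every $t$ there is a tight Euclidean $t$-design in $\R^2$ on exactly $p_{\max}(t)$ layers. In other words, its points have pairwise distinct norms, apart from the antipodal pairs when $t$ is odd.
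\end{thm}

For $t=2e\geq4$ the design is easy to describe. Identify $\R^2$ with $\C$, let $b>0$ be small, and consider the map
\begin{equation}\label{blaschke}
\xi\mapsto\frac{\zeta\xi^{e+2}+b}{1+b\zeta\xi^{e+2}},\qquad\zeta=\exp(-\pi\mathrm{i}/4),
\end{equation}
of the unit circle. Then $\X$ consists of the points $\xi\eta/(\xi+\eta)$, where $\{\xi,\eta\}$ runs over the orbits of length two.

One might now expect every $p\leq p_{\max}(t)$ to occur. This is false, and for large $t$ the first failure comes exactly where Theorem \ref{Baj} stops.

\begin{thm}\label{gap}
There is no tight Euclidean $t$-design in $\R^2$ on $p$ layers with
$$\frac{t+5}{4}<p\leq\frac{3t+1}{8}.$$
If $t\equiv5\pmod 8$, then there is one with $p=\frac{3t+1}{8}+1$.
\end{thm}

Both theorems follow from Proposition \ref{transfer} and Theorem \ref{matrix} below. Together, these describe all planar tight designs with $p\geq\lfloor t/4\rfloor+1$ by a few equations for a unitary matrix.

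In Part II we turn to $n\geq3$. Bannai and Damerell \cite{BD1,BD2} showed that a tight spherical design then has $t\leq11$. Much less is known for several layers. Bajnok \cite{Baj} gave examples with $t=7$ in $\R^3$ and $\R^4$, and Bannai and Bannai \cite{BB} excluded $t=9$ on two layers. It is generally believed that, with few exceptions, spherically symmetric integrals in dimension $n\geq3$ have no minimal cubature formulae of degree $4k+1$. Hirao, Nozaki, Sawa, and Vatchev \cite{HNSV} discuss this belief and confirm it in degrees 13 and 21 for one particular integral. The next theorem makes no assumption on the number of layers, the radii, or the weights.

\begin{thm}\label{high}
Let $n\geq3$ and $t\geq10$. If $\R^n$ contains a tight Euclidean $t$-design, then
$$n\geq\begin{cases}e^2-2&\mbox{if }t=2e,\\ e^2-1&\mbox{if }t=2e+1.\end{cases}$$
In particular, every tight Euclidean design with $3\leq n\leq22$ has $t\leq9$.
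\end{thm}

Call a positive cubature formula of degree $4k+1$ for a spherically symmetric integral \emph{minimal} if it has $2\sum_{j=0}^k\binom{n+2j-1}{2j}-1$ nodes, which is M\"oller's bound. Such a formula is antipodal, and consists of the origin and $k$ layers, each of constant weight (see \cite[Section 2]{HNSV}). Deleting the origin leaves a tight Euclidean design, so we obtain the following.

\begin{cor}
If $k\geq3$ and $3\leq n<4k^2-1$, then no spherically symmetric integral on $\R^n$ has a minimal cubature formula of degree $4k+1$.
\end{cor}

\emph{Remarks.} 1. Theorem \ref{high} is sharp for $t=11$, since the $196{,}560$ minimal vectors of the Leech lattice form a tight spherical 11-design in $\R^{24}$ \cite{DGS}. It is also sharp for $t=10$. Write these vectors as $(v_0,{\bf v})\in\R\times\R^{23}$ in generic orthonormal coordinates, and give ${\bf v}/v_0$ the weight $v_0^{10}$. Then (\ref{NS}) holds with $t=10$, we have $p\geq3$, and the number of points is $98{,}280=\binom{28}{5}=N(23,p,10)$.

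2. Several of our tools have precedents. Obtaining nodes as joint eigenvalues of commuting matrices is standard in cubature and moment theory \cite{CF,Xu25}. The map $z\mapsto z^2$ used in Section 2 is classical; see \cite{AG}. Our equations (\ref{bethe}) resemble the Bethe equations used for cubature by van Diejen and Emsiz \cite{DE}. On a single sphere, harmonics of degree just above $t$ were used to improve the Fisher-type bound by Nikova and Nikov \cite{NN}. The argument of Section 6 was suggested by the weak tiling method of Lev and Matolcsi \cite{LM}.

3. We do not settle the full classification problem raised in \cite{Baj}. In the plane we have not listed all solutions of the equations in Theorem \ref{matrix}, nor all values of $p$ that occur above the gap. For $n\geq3$ we do not know whether $t$ is bounded independently of $n$.

\vspace*{.2in}
\begin{center}
{\Large\bf Part I: Tight Designs in the Plane}
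\end{center}

\section{Designs on a cylinder}

We first move the problem to the cylinder $\{(u,s)\in\C\times\R \mid |u|=1\}$, where one sequence of orthogonal polynomials will serve for all angular frequencies. We call $s$ the \emph{height} of $(u,s)$. For a finite subset $\Y$ of the cylinder with positive weights of sum 1, we write $\E f$ for the weighted sum of $f$ over $\Y$. Given $d\geq0$, put
$$m=\lfloor d/2\rfloor,\qquad m'=d-m.$$

\begin{defin}
The weighted set $\Y$ is a \textup{\textbf{cylindrical $d$-design}} if $\E u^js^i=0$ whenever $j\geq1$, $i\geq0$, and $i+j\leq d$. It is \textup{\textbf{tight}} if it has exactly $(m+1)(m'+1)$ points and at least $m+1$ distinct heights.
\end{defin}

Adding a constant to all heights preserves these properties. Below, weights are understood up to a common factor.

\begin{prop}\label{transfer}
Let $p\geq\lfloor t/4\rfloor+1$. The tight Euclidean $t$-designs on $p$ layers in $\R^2$ correspond bijectively
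\begin{enumerate}
\item for $t=2d+1$, to the tight cylindrical $d$-designs with $p$ heights, all positive;
\item for $t=2m$, to the tight cylindrical $(2m+1)$-designs that have $2p$ heights, none zero, and are invariant under $(u,s)\mapsto(-u,-s)$.
\end{enumerate}
\end{prop}

Indeed, in the plane (\ref{NS}) says that $\sum w(z)|z|^{2a}z^j=0$ for $j\geq1$ and $2a+j\leq t$. For $t=2d+1$ only even $j$ matter. Send the pair $\pm z$ to $(z^2/|z|^2,|z|^{-2})$, with weight $w(z)|z|^{2d}$. Then $\E u^js^i$ is proportional to $\sum w(z)|z|^{2(d-i-j)}z^{2j}$.

For $t=2m$, send $z$ to the two points $\pm(z/|z|,|z|^{-1})$, each with weight $w(z)|z|^{2m}$. Then $\E u^js^i$ vanishes for odd $i+j$, and is proportional to $\sum w(z)|z|^{2m-i-j}z^j$ otherwise.

So the design conditions agree in both cases. The sizes agree as well, and $p\geq\lfloor t/4\rfloor+1$ means that there are at least $m+1$ heights.

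\section{A matrix description of tight designs}

Vectors and matrices are now indexed by $0,\dots,m$. The standard basis is $\e_0,\dots,\e_m$, a bar denotes entrywise conjugation, and $x\wedge y=xy^T-yx^T$.

Let $\Y$ be a tight cylindrical $d$-design, with inner product $\langle f,g\rangle=\E f\bar g$. Let $P_0=1,P_1,\dots,P_m$ be the orthonormal polynomials in $s$, with leading coefficients $\kappa_i>0$. Their recurrence has the form
\begin{equation}\label{rec}
sP=(A+B+A^T)P+\chi\e_m,\qquad P=(P_0,\dots,P_m)^T.
\end{equation}
Here the only non-zero entries of $A$ are $A_{i-1,i}=a_i=\kappa_{i-1}/\kappa_i$, the matrix $B=\mathrm{diag}(b_0,\dots,b_m)$ is real, and $\chi=\kappa_ms^{m+1}+\cdots$ is a real polynomial orthogonal to all the $P_i$. Put
$$M_{ik}=\E u^{d+1-i-k}P_iP_k,\qquad\alpha_i=\E u^{m'-i}\chi P_i.$$
We call $(A,B,M,\alpha)$ the \emph{data} of $\Y$. With $c_j=\E u^js^{d+1-j}$ for $1\leq j\leq d+1$, and $c_0=0$, the design property gives
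\begin{equation}\label{hankel}
M_{ik}=\kappa_i\kappa_kc_{d+1-i-k},\qquad\alpha_i=\kappa_i\kappa_mc_{m'-i}.
\end{equation}

\begin{defin}
Let $A$ have positive entries $A_{i-1,i}$ and zeros elsewhere, let $B$ be real and diagonal, let $M$ be symmetric and unitary, and let $\alpha\in\C^{m+1}$. Write $\mu=M\e_m$ and $\alpha'=M\bar\alpha$. We call $(A,B,M,\alpha)$ \textup{\textbf{admissible}} if
\begin{equation}\label{C1}
AM-MA^T=\alpha\wedge\e_m,
\end{equation}
\begin{equation}\label{C2}
\alpha'=\alpha\ \mbox{ for odd $d$},\qquad\alpha_m=0\ \mbox{ for even $d$},
\end{equation}
\begin{equation}\label{C3}
BM-MB=\begin{cases}0&\mbox{for odd $d$},\\ \mu\wedge\alpha+\alpha'\wedge\e_m&\mbox{for even $d$}.\end{cases}
\end{equation}
\end{defin}

\begin{thm}\label{matrix}
Taking data is a bijection from the tight cylindrical $d$-designs to the admissible quadruples. Every point $(u,s)$ of the design satisfies
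\begin{equation}\label{node}
u^{d+1}v=M\bar v,\qquad\mbox{where }v_i=u^{-i}P_i(s).
\end{equation}
\end{thm}

The proof has three steps.

\emph{Step 1: two operators.} Take a quadruple that meets all the requirements except possibly (\ref{C3}). Let $H$ be a complex inner product space with an orthonormal basis
$$P_{j,i}\qquad(0\leq i\leq m,\ \ i-m'\leq j\leq m-i).$$
Its dimension is $(m+1)(m'+1)$. Form the columns $P$, $f$, $g$ with entries $P_i=P_{0,i}$, $f_i=P_{m-i,i}$, and $g_i=P_{i-m',i}$; operators act on columns entrywise. Define a unitary operator $U$ by
$$UP_{j,i}=P_{j+1,i}\quad(j<m-i),\qquad Uf=Mg,$$
so that $P_{j,i}=U^jP_i$. Put
\begin{equation}\label{chi}
\chi=\alpha^Tg\ \mbox{ for odd $d$},\qquad\chi=\alpha^Tg+\bar\alpha^Tf\ \mbox{ for even $d$}.
\end{equation}
Let $Q=(A+B+A^T)P+\chi\e_m$, and define $S$ by $SP_{j,i}=U^jQ_i$.

We claim that $US=SU$ if and only if (\ref{C3}) holds. The two products agree on all basis vectors other than the $f_i$. Moreover,
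\begin{align*}
USf&=AU^2f+BUf+A^Tf+\e_mU\chi,\\
SUf&=M\bigl(AU^{-1}g+Bg+A^TUg+\e_mU^{m-m'}\chi\bigr).
\end{align*}
Conjugating (\ref{C1}) and multiplying by $M$ on the left gives
\begin{equation}\label{dual}
MA\bar M-A^T=\alpha'\e_m^T-\mu\bar\alpha^T.
\end{equation}
Since $U^2f=MUg$ and $U^{-1}g=\bar Mf$, the difference $\Delta=USf-SUf$ is
$$\Delta=(BM-MB)g+\alpha\,Ug_m-\alpha'f_m+\e_m(U\chi-\alpha^TUg)+\mu(\bar\alpha^Tf-U^{m-m'}\chi).$$
For odd $d$ we have $Ug_m=f_m$, $U\chi=\alpha^TUg$, and $U^{-1}\chi=\bar\alpha^Tf$, so $\Delta=(BM-MB)g$. For even $d$ we have $f_m=g_m$, $Ug_m=\mu^Tg$, and $U\chi=\alpha^TUg+\alpha'^Tg$, so
$$\Delta=(BM-MB-\mu\wedge\alpha-\alpha'\wedge\e_m)g.$$
The $g_i$ are linearly independent, and the claim follows.

\emph{Step 2: from a design to a quadruple.} Let $\Y$ be tight. The functions $P_{j,i}=u^jP_i(s)$, with $i$ and $j$ as above, are orthonormal by the design property. By counting, they form a basis of the functions on $\Y$.

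Multiplication by $u$ is unitary, and it maps the basis vectors other than the $f_i$ onto those other than the $g_i$. Hence it maps the span of the $f_i$ onto that of the $g_i$. As $\langle uf_i,g_k\rangle=M_{ik}$, the symmetric matrix $M$ is unitary and $uf=Mg$. This is (\ref{node}).

Equation (\ref{C1}) follows from (\ref{hankel}). Next, $\E u^j\chi P_k$ is zero for $|j|<m'-k$, and equals $\alpha_k$ and $\bar\alpha_k$ for $j=m'-k$ and $j=k-m'$, respectively. For even $d$ we also have $\alpha_m=\E\chi P_m=0$. Expanding $\chi$ in our basis now gives (\ref{chi}). For odd $d$ we get $\bar\alpha_k=\langle\chi,uf_k\rangle=(\bar M\alpha)_k$, which completes (\ref{C2}).

Thus $U$ and $S$ of Step 1 are the multiplications by $u$ and $s$. They commute, so (\ref{C3}) holds. The data determine all the moments $\langle U^jS^iP_0,P_0\rangle$, and therefore they determine $\Y$.

\emph{Step 3: from a quadruple to a design.} Take an admissible quadruple, so that $US=SU$. If $1\leq j\leq d-i-k$, then a suitable power of $U$ carries $U^jP_i$ and $P_k$ to two different basis vectors. If $j=d+1-i-k$, a suitable power carries them to $Uf_i$ and $g_k$. Hence
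\begin{equation}\label{orth}
\langle U^jP_i,P_k\rangle=\begin{cases}0&\mbox{if }1\leq j\leq d-i-k,\\ M_{ik}&\mbox{if }j=d+1-i-k.\end{cases}
\end{equation}
By (\ref{C2}) and (\ref{chi}), both $\langle U^j\chi,P_k\rangle$ and $\langle U^jP_k,\chi\rangle$ vanish for $0\leq j<m'-k$, and both equal $\alpha_k$ for $j=m'-k$.

It follows that $\langle U^jQ_i,P_k\rangle=\langle U^jP_i,Q_k\rangle$ for $0\leq j\leq d-i-k$. For $j=0$ this is the symmetry of $A+B+A^T$. For $0<j<d-i-k$ both sides vanish. For $j=d-i-k>0$ it is the $(i,k)$ entry of (\ref{C1}). Conjugation extends the equality to $|j|\leq d-i-k$. This covers every basis vector $U^jP_i$, so $S^*P_k=SP_k$ for all $k$. Since $S$ and $S^*$ both commute with $U$, we have $S^*=S$.

So $U$ and $S$ have a joint spectrum $\Y$ on the cylinder. By the definition of $Q$, each $P_i$ is obtained from $P_0$ by applying a real polynomial of degree $i$ in $S$. Hence $P_0$ is a cyclic vector. The joint eigenspaces are therefore lines, and the squared lengths of the projections of $P_0$ on them are positive; take these as weights.

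This identifies $H$ with the functions on $\Y$, and the $P_i$ with orthonormal polynomials in $s$. So $\Y$ has the required size and at least $m+1$ heights. For $j\geq1$, the products $P_iP_k$ with $i+k\leq d-j$ span the polynomials of degree at most $d-j$. By (\ref{orth}), $\Y$ is a $d$-design, and by the inner products found above it has the given data. This proves Theorem \ref{matrix}.

\medskip

Since the data determine the design, symmetries can be read from them. The rotation $u\mapsto\zeta u$ multiplies $c_j$ by $\zeta^j$, the reflection $u\mapsto\bar u$ conjugates $c_j$, and both fix $A$ and $B$. For odd $d$, the map $(u,s)\mapsto(-u,-s)$ fixes $A$ and all the $c_j$, and changes the sign of $B$.

\section{Designs with the largest number of layers}

Here we establish Theorem \ref{max}. The case $t=1$ is trivial, and $t=2,3,5$ are covered by (\ref{small}). The case $t=7$ follows from $t=2$: by Proposition \ref{transfer}, a tight 2-design on three layers gives a tight cylindrical 3-design with six heights, and hence a tight 7-design on six layers.

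For the remaining $t$ it suffices to find, whenever $m\geq2$, a tight cylindrical $d$-design with pairwise distinct heights. For odd $d$ we also want non-zero heights and $B=0$.

\subsection{The construction}

Let all $a_i=1$, let $|\gamma|=1$ and $0<b<1$, and put
$$T=A+\gamma\e_m\e_0^T,\qquad\beta(z)=\frac{z-b}{1-bz}.$$
Let $F$ be the matrix with $F\e_i=\e_{m-i}$. Then $T$ is unitary, $FTF=T^T$, and $T\e_0=\gamma\e_m$. Set
$$M=\bar\gamma\,\beta(T)^{-1}F\ \mbox{ for odd $d$},\qquad M=\bar\gamma\,\beta(T)F\ \mbox{ for even $d$}.$$
In both cases $M$ is symmetric and unitary, and $TM=MT^T$. With $\nu=\gamma M\e_0$, the last equation reads $AM-MA^T=\nu\wedge\e_m$. So (\ref{C1}) holds whenever $\alpha-\nu$ is a multiple of $\e_m$. Note also that $\nu=T\mu$ and $M\bar\nu=\bar\gamma\e_0$.

Case 1: $d$ is odd. Take $\alpha=\nu+b\e_m$ and $B=0$. The equation $(T-b)\mu=\bar\gamma(1-bT)\e_0$ says that $\nu+b\e_m=\bar\gamma\e_0+b\mu$, that is, $\alpha=\alpha'$.

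Case 2: $d$ is even. Take
$$\alpha=\nu-\nu_m\e_m,\qquad B=\mathrm{diag}(-b,0,\dots,0,b^{-1}+2\,\mathrm{Re}\,\nu_m).$$
Then $\alpha'=\bar\gamma\e_0-\bar\nu_m\mu$, and (\ref{C3}) reduces to
$$-b\bar\gamma\,\e_0\wedge\nu+b^{-1}\e_m\wedge\mu=\mu\wedge\nu+\bar\gamma\,\e_0\wedge\e_m.$$
This follows on substituting $\mu=\e_m+b\nu-b\bar\gamma\e_0$, which is the equation $(1-bT)\mu=\bar\gamma(T-b)\e_0$.

In each case the quadruple is admissible. Let $\Y_b$ be the corresponding design, where from now on $-\bar\gamma=\exp(\mathrm{i}\theta)$ and $\theta=\pi/4$.

\subsection{The heights}

Let $b\to0$. For odd $d$, the matrix of $S$ stays bounded. For even $d$, it is the sum of a bounded matrix and $b^{-1}$ times the projection on $P_m$. So in that case one point of $\Y_b$ has height tending to infinity, while the other heights stay bounded. We may disregard that point.

Equation (\ref{node}) becomes
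\begin{equation}\label{rows}
\begin{array}{ll}
u^{d+1}(T-b)v=\bar\gamma(1-bT)F\bar v&\mbox{for odd $d$},\\[2pt]
u^{d+1}(1-bT)v=\bar\gamma(T-b)F\bar v&\mbox{for even $d$}.
\end{array}
\end{equation}
At $b=0$ the $P_i$ are the Chebyshev polynomials of the second kind in $s/2$, and $|P_i(s)|$ increases strictly with $i$ if $|s|\geq2$. At a limit point of the $\Y_b$, row 0 of (\ref{rows}) gives $|P_1|=|P_m|$ or $|P_0|=|P_{m-1}|$. As $m\geq2$, every limit point has $|s|<2$.

For small $b$ we may thus write $u=\exp(\mathrm{i}\varphi)$ and $s=y+y^{-1}$, where $y=\exp(\mathrm{i}\psi)$ and $0<\psi<\pi$. By (\ref{rec}),
$$(y-y^{-1})P_i=\begin{cases}y^{i+1}-y^{-i-1}&\mbox{for odd $d$},\\ y^i(y+b)-y^{-i}(y^{-1}+b)&\mbox{for even $d$}.\end{cases}$$
Put $\xi=uy$ and $\eta=u/y$. Both $v$ and $F\bar v$ are combinations of the sequences $(\xi^{-i})$ and $(\eta^{-i})$. Since $\xi\neq\eta$ and $T$ acts as a shift in rows 0 and 1, we may compare the coefficients of these two sequences in (\ref{rows}). Those of $\eta^{-i}$ give
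\begin{equation}\label{bethe}
\frac{\xi^{m+2}}{\beta(\eta)}=-\bar\gamma\quad(d\mbox{ odd}),\qquad\xi^{m+1}\beta(\eta)\frac{y+b}{1+by}=-\bar\gamma\quad(d\mbox{ even}).
\end{equation}
Those of $\xi^{-i}$ give the same equation with $y^{-1}$ in place of $y$.

The argument of $\beta(\exp(\mathrm{i}x))$ is $x+2b\sin x+O(b^2)$. So our two equations read
\begin{equation}\label{phase}
\Phi(\varphi,\psi,b)\equiv\Phi(\varphi,-\psi,b)\equiv\theta\pmod{2\pi},
\end{equation}
where the analytic function $\Phi$ is given, for odd and even $d$ respectively, by
\begin{align*}
\Phi&=(m+1)\varphi+(m+3)\psi-2b\sin(\varphi-\psi)+O(b^2),\\
\Phi&=(m+2)\varphi+(m+1)\psi+2b\sin(\varphi-\psi)-2b\sin\psi+O(b^2).
\end{align*}
Write $\Phi(\varphi,\psi,0)=K\varphi+K'\psi$. At $b=0$ the solutions with $0<\psi<\pi$ are
$$\psi=l\pi/K',\qquad K\varphi\equiv\theta+l\pi\pmod{2\pi}\qquad(0<l<K').$$
They are non-degenerate, so each continues to a unique analytic branch. For small $b$, the points of $\Y_b$ under consideration lie on these branches, at most one on each. Subtracting the two equations (\ref{phase}) and differentiating, we find that at $b=0$
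$$\frac{d\psi}{db}=\frac{2\sin\psi}{K'}\cdot\begin{cases}-\cos\varphi&\mbox{for odd $d$},\\ 1+\cos\varphi&\mbox{for even $d$}.\end{cases}$$

Branches with different $l$ start at different heights. Two branches with the same $l$ have different values of $\cos\varphi$, since otherwise $2\theta\equiv0\pmod{2\pi}$. Thus all heights are distinct for small $b>0$. Also $\cos\varphi\neq0$, as $\theta$ is not a multiple of $\pi/2$. So for odd $d$ no branch remains at height zero. This proves Theorem \ref{max}.

\medskip

\emph{Remark.} For $t=2m$ the planar points are $u/s=\xi\eta/(\xi+\eta)$, and (\ref{bethe}) and its companion say that (\ref{blaschke}) interchanges $\xi$ and $\eta$. For small $b$ this map is expanding of degree $m+2$, so it has exactly $\binom{m+2}{2}$ orbits of length two. All of them must therefore occur, as stated in Section 1.

\section{A gap in the number of layers}

We now turn to Theorem \ref{gap}. Let $\Y$ be a tight cylindrical $d$-design with $q$ heights, and let $r$ be the least index with $c_r\neq0$. Since $\mu\neq0$, we have $r\leq m'+1$. On $\Y$, every power of $s$ agrees with a polynomial of degree less than $q$. Hence $c_j=0$ for $j\leq d+1-q$, that is,
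\begin{equation}\label{rq}
r\geq d+2-q.
\end{equation}

\subsection{Non-existence}

\begin{prop}\label{poly}
If $m\geq1$ and $2q\leq2d+1-m'$, then $q\leq m'+1$.
\end{prop}

By (\ref{rq}), the hypothesis gives $2r\geq m'+3$. In particular $r\geq2$, so $\mu_m=0$. Multiply (\ref{dual}) by $M$ on the right and take row 0. This yields
\begin{equation}\label{row0}
a_iM_{0,i-1}=\alpha'_0\mu_i-\mu_0\alpha'_i\qquad(1\leq i\leq m).
\end{equation}
Here $\mu_i$ is a multiple of $c_{m'+1-i}$. For odd $d$, $\alpha'_i=\alpha_i$ is a multiple of $c_{m'-i}$. For even $d$, the last column of (\ref{C3}) gives $\alpha'_i=(b_i-b_m)\mu_i$ for $i<m$. So the right side of (\ref{row0}) vanishes for $m'+2-r\leq i\leq m'-1$, and therefore
\begin{equation}\label{zeros}
c_j=0\qquad(m+3\leq j\leq m+r).
\end{equation}
Furthermore, $c_{m+1}$ and $c_{m+2}$ are not both zero. Otherwise $\mu_0=\alpha'_0=0$, and by (\ref{row0}) the whole of row 0 of $M$ would vanish.

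Let $r'\in\{m+1,m+2\}$ be the largest index up to $m+2$ with $c_{r'}\neq0$, and suppose that $h=r'-r>0$. Then $h\leq m$, and rows $m$ and $m-h$ of $M$ are orthogonal:
$$\sum_{k=0}^m\kappa_k^2\,c_{m'+1-k}\,\bar c_{m'+1-k+h}=0.$$
All the indices here are at most $m'+m+3-r\leq m+r$. By (\ref{zeros}), exactly one term is non-zero, namely the one with $m'+1-k=r$. This is a contradiction.

So $r=r'\geq m+1$, and $c_j=0$ for $r<j\leq m+r$. An index $j$ with $m+r<j\leq d+1$ exists only if $j=2m+2=2r$. Thus $c_j=0$ unless $r$ divides $j$, and $\Y$ is invariant under the rotations of order $r$. Each height then carries at least $m+1$ points, which proves Proposition \ref{poly}.

\medskip

Now suppose that a planar tight design has $\frac{t+5}{4}<p\leq\frac{3t+1}{8}$. Then $t>9$, and Proposition \ref{transfer} gives a tight cylindrical design as in the following table.
$$\begin{array}{c|cccc}
t&d&q&2d+1-m'&m'+1\\ \hline
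4m+1&2m&p&3m+1&m+1\\
4m+3&2m+1&p&3m+2&m+2\\
2m&2m+1&2p&3m+2&m+2
\end{array}$$
In each row, $p\leq\frac{3t+1}{8}$ implies $2q\leq2d+1-m'$, while $q\leq m'+1$ implies $p\leq\frac{t+5}{4}$. This contradiction proves the first part of Theorem \ref{gap}.

\subsection{The end of the gap}

Let $t=8k-3$; we need a design on $3k$ layers. By (\ref{small}) we may assume that $k\geq2$. Here $d=4k-2$ and $m=2k-1$. Let $J$ be the $k\times k$ matrix with ones on the antidiagonal and zeros elsewhere, and put
$$M_\varepsilon=\frac1{\sqrt2}\begin{pmatrix}-\varepsilon J&J\\ J&\varepsilon J\end{pmatrix}\qquad(\varepsilon=\pm1).$$
These are real symmetric involutions of trace zero. Take all $a_i=1$, and
$$M=M_1,\qquad\alpha=\tfrac1{\sqrt2}\e_{k-1},\qquad B=\tfrac1{\sqrt2}(\e_k\e_k^T-\e_0\e_0^T).$$
Condition (\ref{C1}) holds because $M_{ij}$ depends only on $i+j$, and $\alpha_i=M_{i+1,m}$ for $i<m$. Condition (\ref{C2}) is clear. Both sides of (\ref{C3}) equal
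$$\tfrac12(\e_0+\e_k)\wedge\e_{k-1}+\tfrac12(\e_k-\e_0)\wedge\e_m.$$
We obtain a tight design $\Y$ with $4k^2$ points, whose only non-zero $c_j$ are the real numbers $c_k,c_{2k},c_{3k}$. By (\ref{rq}), $q\geq3k$.

The design is invariant under the rotations of order $k$ and under $u\mapsto\bar u$. The orbit of a point has size $k$ if $u^{2k}=1$, and size $2k$ otherwise. If $u^k=\varepsilon$, then (\ref{node}) says that $M_\varepsilon P(s)=P(s)$, so $P(s)$ lies in a fixed $k$-dimensional space. The vectors $P(s)$ for $k+1$ distinct values of $s$ are independent. Hence each such $u$ occurs in at most $k$ points, and at most $2k^2$ points lie in short orbits. So there are at most $2k+k$ orbits, and $q=3k$. Raising the heights and applying Proposition \ref{transfer} completes the proof of Theorem \ref{gap}.

\vspace*{.2in}
\begin{center}
{\Large\bf Part II: Tight Designs in Higher Dimensions}
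\end{center}

\section{Linear constraints on a tight design}

From now on $n\geq3$. For integers $a,b\geq0$ define
$$D_a=\frac{1}{n+2a}\binom{n+a-1}{a},\qquad F_a=\frac{(n+2a+2)(n+2a+4)}{4(n+a)(n+a+1)},$$
\begin{equation}\label{R}
R_{ab}=F_a\left(\frac{nb}{n+2b-2}-\frac{(n-2)(n-4)b}{(n+2a+4)(n+2a+2b+4)}\right).
\end{equation}
The following necessary condition involves neither the radii nor the weights.

\begin{prop}\label{LP}
Suppose that there is a tight Euclidean $t$-design on $p$ layers in $\R^n$, and let $\A$ be as in (\ref{index}). Then there are numbers $x_{ab}\geq0$ such that, for all $a,b\in\A$,
$$D_ax_{ab}=D_bx_{ba},\qquad\sum_{c\in\A}x_{ac}=1,\qquad\sum_{c\in\A}x_{ac}R_{ac}\leq1.$$
\end{prop}

To prove it, we recall two classical facts (see \cite{AAR}). Let $\lambda=\frac{n-2}{2}$, let $(z)_k$ be the rising factorial, and let $G_\ell$ be the Gegenbauer polynomial of parameter $\lambda$, scaled so that $G_\ell(1)=1$. Let ${\cal B}_\ell$ be a real basis of $\mathrm{Harm}_\ell$ that is orthonormal for the uniform probability measure on $S^{n-1}$. The addition formula says that
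$$\sum_{Y\in{\cal B}_\ell}Y(u)Y(u')=h_\ell G_\ell(u\cdot u'),\qquad h_\ell=|{\cal B}_\ell|=\frac{\lambda+\ell}{\lambda}\frac{(2\lambda)_\ell}{\ell!}.$$
Dougall's formula says that $G_kG_j=\sum_\ell I(k,j,\ell)h_\ell G_\ell$, with the following coefficients. If $g=(k+j+\ell)/2$ is an integer and $g\geq k,j,\ell$, then
\begin{equation}\label{dougall}
I(k,j,\ell)=\frac{(2\lambda)_g}{(\lambda+1)_g}\prod_{i=k,j,\ell}\frac{i!\,(\lambda)_{g-i}}{(2\lambda)_i\,(g-i)!};
\end{equation}
otherwise $I(k,j,\ell)=0$.

As in Section 2, replace each $\x\in\X$ by the two points $(u,s)=\pm(\x/\|\x\|,1/\|\x\|)$ of $S^{n-1}\times\R$, with weights proportional to $w(\x)\|\x\|^{2e}$ and of total sum 1. Then
\begin{equation}\label{cyl}
\E s^iY(u)=0\qquad(Y\in\mathrm{Harm}_\ell,\ \ell\geq1,\ i+\ell\leq2e),
\end{equation}
by (\ref{NS}) if $i+\ell$ is even, and by symmetry otherwise. There are $2p$ heights, distributed symmetrically about zero. So there are orthonormal polynomials $P_0(s),\dots,P_{2p-1}(s)$, and $P_i$ has the parity of $i$.

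Let $V$ be the space of real functions on the new set with $f(-u,-s)=(-1)^ef(u,s)$ and, if $t$ is odd, also $f(u,-s)=f(u,s)$. Its dimension is $|\X|$ for even $t$ and $|\X|/2$ for odd $t$. The functions
\begin{equation}\label{basis}
P_{e-b}(s)Y(u)\qquad(b\in\A,\ Y\in{\cal B}_j,\ j=b,b-2,\dots)
\end{equation}
lie in $V$, and they are orthonormal by (\ref{cyl}). There are $\sum_{b\in\A}\binom{n+b-1}{b}$ of them. By tightness, they form a basis of $V$.

For $a,b\in\A$ put
$$W_{ab}(\ell)=\sum_{Y\in{\cal B}_\ell}\bigl(\E P_{e-a}P_{e-b}Y\bigr)^2\geq0.$$
Then $W_{ab}(0)=0$ for $a\neq b$, and $W_{ab}(\ell)=0$ for $1\leq\ell\leq a+b$ by (\ref{cyl}).

Let $k>a$ and $k\equiv a\pmod2$. The functions $P_{e-a}Y$ with $Y\in{\cal B}_k$ lie in $V$, and their squared norms add up to $h_k$. Apply Parseval's identity to each of them, with respect to (\ref{basis}), and sum. By the two formulae above, the result is
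\begin{equation}\label{parseval}
1=\sum_{b\in\A}\ \sum_{\ell\geq a+b+2}W_{ab}(\ell)\sum_{j=b,b-2,\dots}h_jI(k,j,\ell).
\end{equation}
(The term $\ell=a+b+1$ vanishes by parity, and the term $\ell=0$ because $k>a$.)

For $k=a+2$, only the terms with $\ell=a+b+2$ and $j=b$ survive. Call them
$$x_{ab}=W_{ab}(a+b+2)\,h_b\,I(a+2,b,a+b+2),$$
so that $\sum_bx_{ab}=1$. By (\ref{dougall}),
$$D_a\,h_b\,I(a+2,b,a+b+2)=\frac{1}{4(n-1)}\frac{(\lambda+1)_a}{a!}\frac{(\lambda+1)_b}{b!}\frac{(a+b+2)!}{(\lambda+1)_{a+b+2}}.$$
This is symmetric in $a$ and $b$, and hence so is $D_ax_{ab}$.

For $k=a+4$, all terms of (\ref{parseval}) are non-negative, and we keep only those with $\ell=a+b+2$. There are none for $b=0$. For $b\geq1$ they have $j=b$ or $j=b-2$, and by (\ref{dougall}) their sum is $x_{ab}$ times
$$\frac{(\lambda+a+2)\,b}{(n+a)(n+a+1)(\lambda+b-1)}\left(\frac{\lambda(a+4)(n+a+b)}{\lambda+a+b+3}+\frac{(\lambda+a+3)(b-1)}{\lambda+b}\right).$$
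Expanding in partial fractions with respect to $b$ shows that this expression is $R_{ab}$. Thus $\sum_bx_{ab}R_{ab}\leq1$, which proves Proposition \ref{LP}.

\section{The bound on the strength}

It remains to deduce Theorem \ref{high} from Proposition \ref{LP}. Throughout, $e\geq5$.

\subsection{$n=3$}

Here $R_{ab}\geq F_a\frac{3b}{2b+1}$, so $\sum_bx_{ab}\frac{3b}{2b+1}\leq1/F_a$. Multiplying by $D_a$ and summing over $a$, we get
$$\sum_{a\in\A}D_a\left(\frac{3a}{2a+1}-\frac1{F_a}\right)\leq0.$$
To three decimals, the terms for $a=0,1,\dots,6$ are
$$-0.457,\quad-0.162,\quad-0.010,\quad0.123,\quad0.252,\quad0.378,\quad0.504.$$
All later terms are positive, since the bracket increases with $a$. If $\A$ contains some $a\leq2$, then it contains $3,4,5$ when $t$ is even. When $t$ is odd, it then either consists of odd numbers and contains $3,5$, or consists of even numbers and contains $4,6$. In every case the sum is positive, a contradiction.

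\subsection{Two inequalities for $n\geq4$}

By (\ref{R}), $R_{ab}$ is now non-decreasing in both $a$ and $b$. Also $D_a$ increases with $a$. Let $1\leq c\leq a\leq e$. Then $R_{eb}\geq R_{a,\min(b,c)}$ and $x_{eb}\leq D_b/D_e\leq D_b/D_a$. So $\sum_bx_{eb}R_{eb}\leq1$ implies
\begin{equation}\label{test}
D_a(R_{ac}-1)\leq\sum_{b\in\A,\ b<c}D_b(R_{ac}-R_{ab}).
\end{equation}
The terms on the right are non-negative, so the condition $b\in\A$ may be dropped.

Suppose next that $n\geq5$, $c=a$, and $\delta=a^2-1-n>0$. Put
$$\tau=\frac{n-2}{n+2a-2},\qquad\sigma_b=\frac{D_b}{n+2b-2},\qquad\Sigma=\sum_{b\in\A,\ b<a}\frac{a-b}{a}\,\frac{\sigma_b}{\sigma_a}.$$
By (\ref{R}), the quantity $R_{ab}(n+2b-2)/b$ decreases with $b$. Hence
$$1-\frac{R_{ab}}{R_{aa}}\leq\frac{(a-b)(n-2)}{a(n+2b-2)}\qquad(0\leq b<a),$$
and (\ref{test}) gives $1-1/R_{aa}\leq\tau\Sigma$. On the other hand, (\ref{R}) yields
$$R_{aa}-1=\delta\tau\,\frac{(n+2a)(n+2a+4)}{(n+a)(n+a+1)(n+4a+4)}\geq\frac{\delta\tau}{n+2a+1}.$$
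For the last step, multiply the inequalities
\begin{align*}
(n+2a)(n+3a+4)&\geq(n+a)(n+4a+4),\\
(n+2a+1)(n+2a+4)&\geq(n+a+1)(n+3a+4).
\end{align*}
Together, the two bounds on $R_{aa}$ show that $\Sigma>0$ and
\begin{equation}\label{test2}
\delta\left(\Sigma^{-1}-\tau\right)\leq n+2a+1.
\end{equation}
To estimate $\Sigma$ we use
\begin{equation}\label{ratio}
\frac{\sigma_b}{\sigma_{b-1}}=\frac{(n+b-1)(n+2b-4)}{b(n+2b)}\geq\frac{n+b-5}{b}.
\end{equation}
This gives $\sigma_b/\sigma_a\leq\binom{n+b-5}{b}/\binom{n+a-5}{a}$. Since $\sum_{b<a}(a-b)\binom{n+b-5}{b}=\binom{n+a-4}{a-1}$, we obtain
\begin{equation}\label{Sigma}
\Sigma^{-1}\geq\frac{(n-3)(n-4)}{n+a-4}>n-a-3.
\end{equation}

\subsection{$4\leq n\leq e^2-3$}

Let $a$ be the least integer with $a\geq5$ and $n\leq a^2-3$; then $a\leq e$. There are three cases.

Case 1: $n\geq11$ and $n\neq22$. Then $n\geq a+6$. By (\ref{test2}), (\ref{Sigma}), and $\tau<1$, the number
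$$(a^2-1-n)(n-a-4)-(n+2a+1)$$
is negative. But it is a concave function of $n$. At $n=a+6$ it equals $2a^2-5a-21>0$. At $n=a^2-3$ it equals $(a-6)(a+2)$, which is non-negative for $a\geq6$. For $a=5$ and $n=21$ it equals 4. So it is non-negative throughout our range, a contradiction.

Case 2: $7\leq n\leq10$. Here $a=5$, and we use the first bound in (\ref{Sigma}). For $n=7$ the left side of (\ref{test2}) is at least $17(\frac32-\frac13)>18$. For $8\leq n\leq10$ it is at least $14(\frac{20}{9}-\frac49)>21$. So (\ref{test2}) fails.

Case 3: $n\in\{4,5,6,22\}$. Again $a=5$. We evaluate (\ref{test}) directly, summing over all $0\leq b<c$. The rounded values below show that it fails.
$$\begin{array}{cc|l|cc}
n&c&R_{5,1},\dots,R_{5,c}&\mbox{left side}&\mbox{right side}\\ \hline
4&3&0.8000,\ 1.0667,\ 1.2000&0.80&0.73\\
5&3&0.7286,\ 1.0386,\ 1.2096&1.76&0.87\\
6&3&0.6694,\ 1.0000,\ 1.1958&3.08&1.01\\
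22&5&0.29825,\ 0.53968,\ 0.73836,\ 0.90414,\ 1.04417&90.8&86.8
\end{array}$$

\subsection{$n=e^2-2$ and $t$ odd}

Take $a=e$, so that $\delta=1$, and put $\rho=e/(n+e-5)$. By (\ref{ratio}), $\sigma_b/\sigma_e\leq\rho^{e-b}$. Since $e-b$ is even for every $b\in\A$,
$$\Sigma\leq\frac1e\sum_{j\geq1}2j\rho^{2j}=\frac{2}{e(\rho^{-1}-\rho)^2}.$$
Now $\rho^{-1}=e+1-7/e$, so $\rho^{-1}-\rho>e-1$. Therefore
$$\Sigma^{-1}>\frac{e(e-1)^2}{2}>e(e+2)=n+2e+2,$$
which contradicts (\ref{test2}). This proves Theorem \ref{high}.

\end{document}
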